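\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Max{\operatorname{Max}}
\newcommand\supp{\operatorname{supp}}
\newcommand\coz{\operatorname{coz}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\st{\mid}
\newcommand\norm[1]{\|#1\|}
\newcommand\linspan[1]{\langle #1\rangle}
\newcommand\cU{\mathcal{U}}

\begin{document}

\title{Quotient vector bundles with closed zero section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resende and Santos proved that, if a topological vector space $A$ and a base space $X$ are first countable, the quotient vector bundles with closed zero section are classified by the Fell topology on the set $\Max A$ of closed linear subspaces of $A$. We determine how far this theorem extends. It holds over a Tychonoff space $X$ for all first countable $A$ if and only if $X$ satisfies a covering condition, which for $k$-spaces says that every compact-finite sequence of open sets is locally finite. If $\{0\}$ is a $G_\delta$ in $A$, it holds over all first countable $X$ if and only if $A$ is Fr\'echet--Urysohn. It holds over all $X$ if and only if $A$ is finite dimensional, and otherwise no topology on $\Max A$ can replace Fell's. A larger space classifies these bundles for all $A$ and $X$, with classifying maps unique up to homotopy.
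\end{abstract}

\tableofcontents

\section{Introduction}

A bundle of Banach spaces is often known through a space of sections before anything is known about its total space. Resende and Santos \cite{RS} made this the basis of a definition. Given a topological vector space $A$, a \emph{quotient vector bundle} for $A$ is a bundle $\pi:E\to X$ together with a fiberwise linear, continuous and open surjection $q:A\times X\to E$ over $X$. All Banach bundles over locally compact Hausdorff spaces arise in this way. If the fibers are Hausdorff, the bundle is determined by its \emph{kernel map}
\[
\kappa:X\to\Max A\;,\qquad \kappa(x)=\ker q(-,x)\;,
\]
where $\Max A$ is the set of closed linear subspaces of $A$. The theme of \cite{RS} is that properties of the bundle amount to continuity of $\kappa$ for suitable topologies on $\Max A$.

We are concerned with the bundles whose zero section is closed. Over a Hausdorff base these are the ones with Hausdorff total space. By \cite[Theorem 5.7]{RS} they correspond to the Fell-continuous kernel maps, provided that $A$ and $X$ are both first countable, and the later paper \cite{Santos} recalls the theorem with the same restrictions. These exclude many compact spaces, as well as every CW complex that is not locally finite. Call a topology on $\Max A$ \emph{classifying over $X$} if the continuous maps $X\to\Max A$ are exactly the kernel maps of bundles with closed zero section. For Hausdorff $A$ we prove the following.

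\begin{itemize}
\item The Fell topology is classifying over a Tychonoff space $X$ for all first countable $A$ if and only if $X$ has the \emph{sieve property} of Section~\ref{sec:base} (Theorem~\ref{main}). There is a parallel, strictly weaker, criterion for complete $A$. All locally compact Hausdorff spaces and all products of first countable spaces qualify.
\item A Tychonoff $k$-space has the sieve property if and only if each compact-finite sequence of its open sets is locally finite (Theorem~\ref{kspaces}). If a sequential Tychonoff space fails this condition, as $\CC P^\infty$ does, then for \emph{no} infinite dimensional first countable $A$ is \emph{any} topology classifying over it (Theorem~\ref{pairs}).
\item If $\{0\}$ is a $G_\delta$ in $A$, the Fell topology is classifying over all first countable spaces if and only if $A$ is Fr\'echet--Urysohn (Theorem~\ref{FU}). The $G_\delta$ hypothesis cannot be dropped (Example~\ref{exotic}).
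\item Some topology on $\Max A$ is classifying over all spaces if and only if $A$ is finite dimensional (Theorem~\ref{allbases}).
\end{itemize}

In finite rank a closed zero section is equivalent to local triviality, and we find the Tychonoff spaces over which Fell-continuity ensures it for all first countable $A$ (Theorem~\ref{finiterank}). At the end we enlarge $\Max A$ to a space that classifies the bundles with closed zero section for all $A$ and $X$ (Theorem~\ref{universal}).

A closed zero section amounts to continuity of $\kappa$ for Kuratowski convergence. On the set of \emph{all} closed subsets of a Hausdorff space, this convergence is topological only in the locally compact case; see \cite{Beer,NS}. Our problem is also related to that of deciding when a product with a metrizable space is sequential, studied by Tanaka \cite{Tanaka} and solved by Mynard \cite{Mynard}. Condition (T) below is a variant of Tanaka's condition for open sets. Compact-finite families that are not locally finite are the \emph{fans} of Banakh \cite{Banakh}, and the wedge in Theorem~\ref{allbases} follows an idea of Michael \cite{Michael68}. What distinguishes the present problem is that the values of $\kappa$ must be linear subspaces and must vary lower semicontinuously. This enlarges the class of good bases, and it makes counterexamples harder to build.

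Some questions are left open. For a single infinite dimensional metrizable $A$ our criterion covers only $k$-spaces of countable tightness. We have no exact criterion over first countable bases when $\{0\}$ is not a $G_\delta$ in $A$, and we do not treat local triviality in infinite rank.

\section{Preliminaries}

\paragraph{Topological vector spaces.}

Topological vector spaces are complex and Hausdorff, so the first countable ones are the metrizable ones. (In general one passes to $A/\overline{\{0\}}$, which has the same closed subspaces.) We write $\linspan a=\CC a$, and $\NN=\{1,2,\dots\}$.

An \emph{F-norm} is a subadditive function $\norm{~}:A\to[0,\infty)$, vanishing only at $0$, with $\norm{\lambda a}\le\norm a$ for $|\lambda|\le1$ and $\norm{\lambda a}\to0$ as $\lambda\to0$. We call $A$ \emph{submetrizable} if $\{0\}$ is a $G_\delta$ set. In that case every neighborhood of $0$ contains a ball of some continuous F-norm.

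\paragraph{Kernel maps.}

For a map $\kappa:X\to\Max A$ and $S\subset A$ put
\[
\kappa^-(S)=\{x\in X\st\kappa(x)\cap S\ne\emptyset\}\;,\qquad
Z_\kappa=\{(a,x)\in A\times X\st a\in\kappa(x)\}\;.
\]
We say that $\kappa$ is \emph{lower continuous} if $\kappa^-(G)$ is open for every open $G$. A lower continuous map is \emph{Fell-continuous} if $\kappa^-(K)$ is closed for every compact $K$, and \emph{K-continuous} if $Z_\kappa$ is closed.

We use the following facts from \cite[Theorems 3.6, 5.3, 5.4 and 5.7]{RS}. The kernel maps of quotient vector bundles with Hausdorff fibers are exactly the lower continuous maps, and pulling back a bundle corresponds to composing its kernel map with the base map. The zero section is closed if and only if $\kappa$ is K-continuous, since $Z_\kappa$ is its preimage under $q$. Finally, K-continuous maps are Fell-continuous. So the Fell topology is classifying over $X$ if and only if $Z_\kappa$ is closed for every Fell-continuous $\kappa:X\to\Max A$.

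\paragraph{Families of sets.}

An indexed family of subsets of $X$ is \emph{locally finite at $x$} if some neighborhood of $x$ meets only finitely many of its terms. It is \emph{compact-finite} if each compact set meets only finitely many. For a continuous $h:X\to[0,1]$ we write $\coz h=\{y\st h(y)>0\}$. A \emph{$k$-space} is a Hausdorff space whose topology is determined by its compact subsets.

\begin{lemma}\label{tails}
Let $\kappa$ be Fell-continuous. Let $K_n\subset A$ be compact sets such that each neighborhood of $a\in A$ contains all but finitely many of them. If $(\kappa^-(K_n))_n$ is not locally finite at $x$, then $a\in\kappa(x)$.
\end{lemma}

\begin{proof}
Otherwise, for large $N$, the compact set $K=\{a\}\cup\bigcup_{n\ge N}K_n$ misses $\kappa(x)$. Then $X\setminus\kappa^-(K)$ is a neighborhood of $x$ that misses $\kappa^-(K_n)$ for all $n\ge N$.
\end{proof}

\begin{lemma}\label{obstruction}
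Let $X$ be a $k$-space. Suppose that $\kappa:X\to\Max A$ is not K-continuous, but agrees on each compact set with some K-continuous map $X\to\Max A$. Then no topology on $\Max A$ is classifying over $X$.
\end{lemma}

\begin{proof}
For a classifying topology, $\kappa$ would be continuous on compact sets, hence continuous, hence K-continuous.
\end{proof}

\paragraph{Compact selections.}

Michael \cite{Michael59} proved that a lower semicontinuous map from a paracompact space to the nonempty closed subsets of a complete metric space has an upper semicontinuous selection with nonempty compact values. Such a selection sends compact sets to compact sets, so we have:

\begin{lemma}\label{michael}
Let $\varphi$ be a lower semicontinuous map from a compact Hausdorff space $Y$ to the nonempty closed subsets of a complete metric space. Then some compact subset of $\bigcup_y\varphi(y)$ meets every $\varphi(y)$.
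\end{lemma}

\section{Base spaces}\label{sec:base}

In this section $A$ is metrizable, and we look for the right hypothesis on $X$.

\paragraph{A sufficient condition.}

Consider the following property of an arbitrary topological space $X$.
\begin{itemize}
\item[(T)] If $F_1\supset F_2\supset\cdots$ are open sets, $x\in\bigcap_n\overline{F_n}$, and $W$ is an open neighborhood of $x$, then some sequence $x_n\in F_n$ has a cluster point in $W$.
\end{itemize}

\begin{theorem}\label{sufficient}
If $X$ satisfies {\rm(T)} and $A$ is metrizable, the Fell topology is classifying over $X$.
\end{theorem}

\begin{proof}
Let $\kappa$ be Fell-continuous and suppose $(a,x)\in\overline{Z_\kappa}\setminus Z_\kappa$. Let $(G_n)$ be a decreasing open base at $a$. Apply (T) to $F_n=\kappa^-(G_n)$ and $W=X\setminus\kappa^-(\{a\})$. We obtain points $x_n$ with a cluster point $z\in W$, and vectors $a_n\in\kappa(x_n)\cap G_n$. Lemma~\ref{tails} with $K_n=\{a_n\}$ gives $a\in\kappa(z)$, contradicting $z\in W$.
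\end{proof}

\begin{example}
First countable spaces satisfy (T). So does a regular space in which each point $x$ has neighborhoods $Q_n$ such that every sequence $x_n\in Q_n$ has a cluster point: choose $x_n$ in $F_n\cap Q_n\cap W'$, where $W'\subset W$ is a closed neighborhood of $x$. This covers locally compact Hausdorff spaces and \v Cech-complete spaces.

Arbitrary products of first countable spaces also satisfy (T), by a known argument (cf.\ \cite{GR}). Fix a decreasing base at each coordinate of $x$, and put $I_0=\emptyset$. Choose $x_n\in F_n$ lying in the $n$th basic neighborhood at each coordinate in $I_{n-1}$, and agreeing with $x$ outside a finite set $I_n\supset I_{n-1}$. Then $x_n\to x$. In particular $X$ need not be a $k$-space, as $\mathbb R^{\omega_1}$ shows.
\end{example}

\paragraph{Sieves.}

The exact condition uses a variant of the sieves of \cite{CCN}. Let $\Gamma$ be a discrete set and $B\subset\Gamma^\NN$. The \emph{nodes} of $B$ are the initial segments $\beta|m$, with $\beta\in B$ and $m\ge1$. A \emph{sieve} in $X$ consists of such a set $B$ and an open set $U_t\subset X$ for each node $t$, such that
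\[
U_t=\bigcup\{N_\beta\st\beta\in B\text{ extends }t\}\;,\qquad\text{where}\quad N_\beta=\bigcap_mU_{\beta|m}\;.
\]
Thus $U_s\subset U_t$ when $s$ extends $t$. The sieve \emph{covers} the open set $\bigcup_tU_t$, and it is \emph{complete} if $B$ is closed in $\Gamma^\NN$. Its \emph{cores} are the sets $\bigcup_{\beta\in C}N_\beta$ with $C\subset B$ compact.

For instance, any family $\cU$ of open sets gives a complete sieve: take $\Gamma=\cU$, let $B$ consist of the constant sequences, and let $U_t$ be the first term of $t$. Its cores are the finite unions of members of $\cU$.

We say that $X$ has the \emph{sieve property} if, whenever a sequence of sieves covers a sequence $(F_n)$ that is not locally finite, one can choose a core $L_n$ of the $n$th sieve so that $(L_n)$ is not locally finite. The \emph{complete sieve property} is the same requirement for complete sieves only.

\begin{lemma}\label{refine}
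In a Tychonoff space, any sieve can be replaced by one that covers the same set, whose sets $U_t$ are cozero sets, and whose cores are contained in cores of the given sieve. Completeness is preserved.
\end{lemma}

\begin{proof}
Let $B'$ consist of the sequences $\beta'=(\gamma_m,h_m)_m$ such that $\beta=(\gamma_m)_m\in B$, the $h_m:X\to[0,1]$ are continuous, and $\coz h_{m+1}\subset\coz h_m\subset U_{\beta|m}$. Put $U'_{\beta'|m}=\coz h_m$.

Given $y\in\coz h_m$, extend $(\gamma_1,\dots,\gamma_m)$ to a member $\alpha$ of $B$ with $y\in N_\alpha$, and use complete regularity to choose the remaining functions positive at $y$. This shows that we have a sieve. The same argument, starting from the empty segment, shows that it covers the same set. The map $\beta'\mapsto\beta$ is continuous and $N'_{\beta'}\subset N_\beta$, which gives the claim about cores. If $B$ is closed then so is $B'$, since each of the other conditions involves finitely many terms.
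\end{proof}

\paragraph{Construction of a bundle from sieves.}

Let $X$ be Tychonoff. Suppose we have sieves with $B_n\subset\Gamma_n^\NN$, covering sets $F_n$, such that $(F_n)$ is not locally finite at a point $x$ but every sequence of cores is locally finite. Each point of $F_n$ lies in a core, so each point of $X$ lies in only finitely many $F_n$.

We may assume that the $\Gamma_n$ are disjoint and, by Lemma~\ref{refine}, that $U_t=\coz h_t$. Let $B=\bigcup_nB_n$ and let $T$ be the set of all nodes. For $t\in T$ write $|t|$ for its length and $n(t)$ for the index of its sieve. The \emph{children} of $t$ are its extensions in $T$ of length $|t|+1$.

Define $e:[0,1]\to\ell^1$ as follows: $e(0)=0$, $e(1/k)$ is the $k$th basis vector, and $e$ is affine on each $[1/(k+1),1/k]$. On $(0,1]$ the map $e$ is norm continuous, and its values have norm $1$ and coordinate sum $1$. Each coordinate of $e$ is continuous on all of $[0,1]$.

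Consider families $\xi=(\lambda,(u_t)_{t\in T})$, with $\lambda\in\CC$ and $u_t\in\ell^1$, such that
\[
\norm\xi=|\lambda|+\sum_{t\in T}\frac{2^{-|t|}}{n(t)}\norm{u_t}_1<\infty\;.
\]
Let $b_t=b_t(\xi)$ be the sum of the coordinates of $u_t$. The continuous linear conditions
\begin{equation}\label{flow}
b_t=\sum_{s\text{ child of }t}b_s\qquad(t\in T)
\end{equation}
define a Banach space $\widehat A$. On it we have the continuous functionals
\[
r_n=\sum_{|t|=1,\ n(t)=n}b_t\;.
\]

Let $\supp\xi$ be the set of $\beta\in\bigcup_n\Gamma_n^\NN$ such that every $\beta|m$ is an initial segment of some node $s$ with $b_s(\xi)\ne0$. Its intersection with $\Gamma_n^\NN$ is a closed subset of $\overline{B_n}$. By \eqref{flow}, every node $t$ with $b_t(\xi)\ne0$ extends to a member of $\supp\xi$. Since $\supp(\xi+\xi')\subset\supp\xi\cup\supp\xi'$, the set
\[
A=\{\xi\in\widehat A\st\supp\xi\subset B\}
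\]
is a normed space. It equals $\widehat A$ if the sieves are complete.

For $y\in X$ let $\kappa(y)$ be the set of $\xi\in A$ such that
\begin{align}
u_t&=b_t\,e(h_t(y))\quad\text{for all }t\in T\;,\label{direction}\\
\lambda&=\sum_nr_n(\xi)\;.\label{mass}
\end{align}
Condition \eqref{direction} forces $b_t=0$ when $y\notin U_t$. So the sum in \eqref{mass} involves only the finitely many $n$ with $y\in F_n$, and $\kappa(y)\in\Max A$. It also follows that
\begin{equation}\label{support}
\xi\in\kappa(y)\text{ and }\beta\in\supp\xi\quad\Longrightarrow\quad y\in N_\beta\;.
\end{equation}

\begin{lemma}\label{construction}
The map $\kappa:X\to\Max A$ is Fell-continuous, and $Z_\kappa$ is not closed.
\end{lemma}

\begin{proof}
For $\beta\in B_n$ and $y\in N_\beta$, define $\xi_\beta(y)\in\kappa(y)$ by setting $\lambda=1$, $u_t=e(h_t(y))$ for the initial segments $t$ of $\beta$, and $u_t=0$ otherwise. Its distance from $a=(1,0)$ is $1/n$. Every neighborhood of $x$ meets infinitely many $F_n$, so $(a,x)\in\overline{Z_\kappa}$. But $a\notin\kappa(x)$ by \eqref{mass}.

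\emph{Lower continuity.} Fix $y$, and let $D$ be the set of $\xi\in\widehat A$ such that $d(\xi,\kappa(z))\to0$ as $z\to y$. This is a closed linear subspace, and we must show that $\kappa(y)\subset D$.

First let $y\in N_\beta$ and $m\ge1$. For each $z\in U_{\beta|m}$ there is $\beta'\in B$ extending $\beta|m$ with $z\in N_{\beta'}$, and
\[
\norm{\xi_\beta(y)-\xi_{\beta'}(z)}\le\sum_{j\le m}\norm{e(h_{\beta|j}(y))-e(h_{\beta|j}(z))}_1+2^{1-m}\;.
\]
The sum tends to $0$ as $z\to y$, and $m$ is arbitrary. Hence $\xi_\beta(y)\in D$.

Now let $\xi\in\kappa(y)$ and $m\ge1$. For each node $t$ of length $m$ with $b_t\ne0$, choose $\beta_t\in B$ extending $t$ with $y\in N_{\beta_t}$. Only finitely many values $n(t)$ occur, so $\sum_{|t|=m}|b_t|<\infty$. Thus $\eta=\sum_{|t|=m}b_t\,\xi_{\beta_t}(y)$ converges absolutely and belongs to $D$. By \eqref{flow}--\eqref{mass}, $\eta$ agrees with $\xi$ in the component $\lambda$ and at all nodes of length at most $m$. Its other components have total norm at most $\sum_{|t|=m}2^{-m}|b_t|/n(t)$. Therefore
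\[
\norm{\xi-\eta}\le\sum_{|t|\ge m}\frac{2^{-|t|}}{n(t)}\norm{u_t}_1\;,
\]
which tends to $0$ as $m\to\infty$. So $\xi\in D$.

\emph{Compact sets.} Let $K\subset A$ be compact and put $K_n=\{\xi\in K\st|r_n(\xi)|\ge2^{-n}\}$. For $\xi\in K_n$, the set $\varphi_n(\xi)=\supp\xi\cap\Gamma_n^\NN$ is nonempty, closed in $\Gamma_n^\NN$, and contained in $B_n$. It contains an extension of a node $t$ if and only if $b_s(\xi)\ne0$ for some node $s$ extending $t$. This is an open condition on $\xi$, so $\varphi_n$ is lower semicontinuous.

By Lemma~\ref{michael}, some compact $C_n\subset B_n$ meets $\varphi_n(\xi)$ for all $\xi\in K_n$. Let $L_n$ be the corresponding core. By \eqref{support},
\begin{equation}\label{small}
\xi\in K\cap\kappa(z)\text{ and }z\notin L_n\quad\Longrightarrow\quad|r_n(\xi)|<2^{-n}\;.
\end{equation}
Let $z_i\to y$ be a net and $\xi_i\in K\cap\kappa(z_i)$. Passing to a subnet, assume $\xi_i\to\xi\in K$. Condition \eqref{direction} passes to the limit coordinate by coordinate. Since $(L_n)$ is locally finite, some neighborhood of $y$ misses $L_n$ for all $n>N_0$. For $N\ge N_0$, \eqref{mass} and \eqref{small} give, eventually,
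\[
\Bigl|\lambda(\xi_i)-\sum_{n\le N}r_n(\xi_i)\Bigr|\le2^{-N}\;.
\]
The same inequality holds for $\xi$, and letting $N\to\infty$ yields \eqref{mass}. Thus $\xi\in K\cap\kappa(y)$, and $\kappa^-(K)$ is closed.
\end{proof}

\paragraph{The classification theorem.}

\begin{theorem}\label{main}
For a Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item The Fell topology is classifying over $X$ for every metrizable $A$;
\item The Fell topology is classifying over $X$ for every normed $A$;
\item $X$ has the sieve property.
\end{enumerate}
The same holds with ``completely metrizable'', ``Banach'' and ``complete sieve property'' in place of ``metrizable'', ``normed'' and ``sieve property''.
\end{theorem}

\begin{proof}
In both versions $(1)\Rightarrow(2)$ is trivial and $(2)\Rightarrow(3)$ is Lemma~\ref{construction}. Assume (3), and fix a metric on $A$, complete in the second version. Let $\kappa$ be Fell-continuous and suppose $(a,x)\in\overline{Z_\kappa}\setminus Z_\kappa$. Choose an open neighborhood $W$ of $x$ with $\overline W\cap\kappa^-(\{a\})=\emptyset$. Let $O_n$ be the open ball of radius $1/n$ around $a$, and put $F_n=W\cap\kappa^-(O_n)$. Then $x\in\overline{F_n}$ for all $n$.

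Let $B_n$ be the set of decreasing sequences $\beta=(G_m)_m$ of nonempty open subsets of $O_n$ with $\operatorname{diam}G_m\le1/m$ and $\bigcap_m\overline{G_m}\ne\emptyset$. This intersection is a single point $p(\beta)$, and $p:B_n\to A$ is continuous. If the metric is complete the last condition is automatic, so $B_n$ is closed.

Put $U_{\beta|m}=W\cap\kappa^-(G_m)$. Given $y\in U_{\beta|m}$, we can continue $\beta|m$ by small balls around a point of $\kappa(y)\cap G_m$. So this is a sieve, and in the same way it covers $F_n$. Since the values of $\kappa$ are closed, $N_\beta\subset W\cap\kappa^-(\{p(\beta)\})$. Hence every core lies in $W\cap\kappa^-(K_n)$ for some compact $K_n\subset\overline{O_n}$.

By (3), some sequence of cores fails to be locally finite at a point $z$, which necessarily lies in $\overline W$. Lemma~\ref{tails} gives $a\in\kappa(z)$, a contradiction.
\end{proof}

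\begin{example}
The two versions describe different classes of spaces. A \emph{remote point} of $Y$ is a point of $\beta Y\setminus Y$ outside the closure of every nowhere dense subset of $Y$. Every non-pseudocompact Tychonoff space of countable $\pi$-weight has one \cite{vD}. Let $Y=\NN\times2^\NN$, and let $X\subset\beta Y$ consist of $Y$ and its remote points.

Every noncompact clopen subset of $Y$ has a remote point in its closure. So no sequence of nonempty compact open subsets of $Y$ is locally finite in $X$, and every nonempty open subset of $X$ contains such a set. Also, a compact subset of the set covered by a complete sieve lies in a core, by Lemma~\ref{michael} applied to $y\mapsto\{\beta\st y\in N_\beta\}$. Hence $X$ has the complete sieve property.

Now let $B\subset(2\times2)^\NN=2^\NN\times2^\NN$ be a Bernstein set, so that $B$ meets every Cantor set and its compact subsets are countable. Let $U_t\subset\{n\}\times2^\NN$ be the cylinder given by the first coordinates of $t$. This is a sieve covering $\{n\}\times2^\NN$, and its cores are countable and compact. The union of a sequence of cores is therefore closed and nowhere dense in $Y$, hence closed in $X$. So every sequence of cores is locally finite, and $X$ lacks the sieve property.
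\end{example}

\paragraph{$k$-spaces.}

For $k$-spaces the distinctions disappear, and nothing is gained by changing the topology of $\Max A$.

\begin{theorem}\label{kspaces}
For a Tychonoff $k$-space $X$ the following conditions are equivalent:
\begin{enumerate}
\item The Fell topology is classifying over $X$ for every metrizable $A$;
\item For every Banach space $A$, some topology on $\Max A$ is classifying over $X$;
\item Every compact-finite sequence of open subsets of $X$ is locally finite;
\item $X$ satisfies {\rm(T)}.
\end{enumerate}
\end{theorem}

\begin{proof}
$(4)\Rightarrow(1)$ is Theorem~\ref{sufficient}, and $(1)\Rightarrow(2)$ is trivial.

For $(3)\Rightarrow(4)$, take $F_n$, $x$ and $W$ as in (T), and an open $W'\ni x$ with $\overline{W'}\subset W$. The decreasing sequence $(F_n\cap W')$ is not locally finite, so a compact set $C$ meets all its terms. Any sequence $x_n\in C\cap F_n\cap W'$ has a cluster point in $\overline{W'}$.

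For $(2)\Rightarrow(3)$, let $(F_n)$ be a compact-finite sequence of open sets that is not locally finite. Cover $F_n$ by the complete sieve given by the family of open sets whose closure lies in $F_n$. In a $k$-space a compact-finite sequence of closed sets is locally finite, because the union of each of its tails is closed. So every sequence of cores is locally finite. The construction above gives a Banach space $A$ and a map $\kappa$ that is not K-continuous.

Define $\kappa_N:X\to\Max A$ by the same formulas, with $h_t$ replaced by $0$ whenever $n(t)>N$. It is lower continuous by the same proof. The set $Z_{\kappa_N}$ is closed, because \eqref{direction} is a closed condition on $(\xi,y)$ and \eqref{mass} becomes $\lambda=\sum_{n\le N}r_n(\xi)$. On any compact set, $\kappa=\kappa_N$ for large $N$. Now apply Lemma~\ref{obstruction}.
\end{proof}

\section{Vector spaces}

Now we fix $A$ and let the base vary.

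\paragraph{Families of lines.}

A continuous path $\gamma:[0,\infty)\to A\setminus\{0\}$ is \emph{escaping} if every $b\ne0$ has a neighborhood that misses $\linspan{\gamma(t)}$ for all large $t$. By Lemma~\ref{escape}, if $A$ is infinite dimensional and submetrizable then every nonempty open subset of $A\setminus\{0\}$ contains an escaping path.

\begin{lemma}\label{lines}
Let $A$ be infinite dimensional and submetrizable, and let $a\ne0$. Let $(O_i)$ be a compact-finite family of pairwise disjoint cozero sets in a $k$-space $X$, and let $G_i\subset A\setminus\{0\}$ be nonempty open sets. Suppose that a point $x\notin\bigcup_iO_i$ lies in the closure of $\bigcup\{O_i\st G_i\subset G\}$ for every neighborhood $G$ of $a$. Then no topology on $\Max A$ is classifying over $X$.
\end{lemma}

\begin{proof}
Write $O_i=\coz h_i$ and choose an escaping path $\gamma_i$ in $G_i$. Define $k_i:[0,1]\to\Max A$ by $k_i(0)=\{0\}$ and $k_i(s)=\linspan{\gamma_i(1/s)}$. This map is lower continuous. The set $Z_{k_i}$ contains its limit points over $s=0$ because $\gamma_i$ is escaping, and over $s>0$ because $\gamma_i$ is continuous and nonzero.

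Put $\kappa=k_i\circ h_i$ on $O_i$, and $\kappa=\{0\}$ elsewhere. Then $(a,x)\in\overline{Z_\kappa}\setminus Z_\kappa$. If only finitely many indices are used in this definition, the resulting map is K-continuous, since its set $Z$ is a finite union of closed sets. On each compact set $\kappa$ agrees with such a map, so Lemma~\ref{obstruction} applies.
\end{proof}

\begin{theorem}\label{allbases}
For any topological vector space $A$ the following conditions are equivalent:
\begin{enumerate}
\item $A$ is finite dimensional;
\item The Fell topology is classifying over every space;
\item Over each one-dimensional CW complex, some topology on $\Max A$ is classifying.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\kappa$ be Fell-continuous with $a\notin\kappa(x)$. Some compact neighborhood $K$ of $a$ misses $\kappa(x)$, and then $K\times(X\setminus\kappa^-(K))$ is a neighborhood of $(a,x)$ that misses $Z_\kappa$. This proves (2), which implies (3).

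Now let $A$ be infinite dimensional, and choose subspaces $V_1\subset V_2\subset\cdots$ with $\dim V_k=k$. Choose closed balanced neighborhoods $U_k$ of $0$ with $U_{k+1}+U_{k+1}\subset U_k$ and $U_k\cap V_k$ bounded. Then $N=\bigcap_kU_k$ is a closed subspace that meets each $V_k$ trivially. So $A/N$ is infinite dimensional, and it is submetrizable because $U_{k+1}+N\subset U_k$. Since $A\to A/N$ is open, a map into $\Max(A/N)$ is K-continuous if and only if the corresponding map into $\Max A$ is. Thus (3) passes to $A/N$, and we may assume that $A$ is submetrizable.

Fix $a\ne0$, and let $(G_i)$ list the open neighborhoods of $a$ in $A\setminus\{0\}$. Let $X$ be the CW complex made of one copy of $[0,1]$ for each $i$, with the points $0$ identified to a point $x$. Let $O_i$ be the $i$th copy of $(0,1]$. Lemma~\ref{lines} shows that (3) fails.
\end{proof}

For metrizable $A$ and a large class of bases, which includes all sequential Tychonoff spaces, we can decide each pair $(A,X)$ separately.

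\begin{theorem}\label{pairs}
Let $A$ be metrizable and let $X$ be a Tychonoff $k$-space of countable tightness. The following conditions are equivalent:
\begin{enumerate}
\item The Fell topology is classifying over $X$;
\item Some topology on $\Max A$ is classifying over $X$;
\item $A$ is finite dimensional, or every compact-finite sequence of open subsets of $X$ is locally finite.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$ follows from Theorems~\ref{kspaces} and~\ref{allbases}, and $(1)\Rightarrow(2)$ is trivial. Suppose (3) fails, and let $(F_n)$ be a compact-finite sequence of open sets that is not locally finite at $x$. Replacing $F_n$ by $\bigcup_{m\ge n}F_m$, we may assume that it is decreasing. Its intersection is empty.

Lemma~\ref{disjoint} gives disjoint cozero sets $O_m\subset F_m$ such that $(O_m)$ is not locally finite at $x$. In particular $x\notin\bigcup_mO_m$. Apply Lemma~\ref{lines}, taking for $(G_m)$ a decreasing open base at some $a\ne0$ with $0\notin G_1$.
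\end{proof}

\begin{example}
In $\CC P^\infty$ the complements of the subspaces $\CC P^n$ form a compact-finite sequence of dense open sets. So if $A$ is metrizable and infinite dimensional, no topology on $\Max A$ is classifying over $\CC P^\infty$.
\end{example}

\paragraph{First countable bases.}

Recall that a space is \emph{Fr\'echet--Urysohn} if each point in the closure of a set is the limit of a sequence in that set.

\begin{theorem}\label{FU}
Each of the following conditions implies the next, and they are equivalent if $A$ is submetrizable:
\begin{enumerate}
\item $A$ is Fr\'echet--Urysohn;
\item The Fell topology is classifying over every first countable space;
\item Over each metrizable space, some topology on $\Max A$ is classifying.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$ we use the translation argument of Nyikos \cite{Nyikos}. Let $\kappa$ be Fell-continuous, let $(a,x)\in\overline{Z_\kappa}$, and let $(W_n)$ be a decreasing base at $x$. Then $0$ is in the closure of each set $S_n=\bigcup_{y\in W_n}\kappa(y)-a$.

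We may assume $A\neq\{0\}$. Fix $v\ne0$ and neighborhoods $U_n$ of $0$ with $0\notin\overline{v/n+U_n}$. The closure of $\bigcup_n\bigl(v/n+(S_n\cap U_n)\bigr)$ contains every $v/n$, and hence $0$. So $v/n_j+s_j\to0$ for some $s_j\in S_{n_j}\cap U_{n_j}$. Necessarily $n_j\to\infty$, and thus $s_j\to0$. Lemma~\ref{tails} with $K_j=\{a+s_j\}$ gives $a\in\kappa(x)$.

$(2)\Rightarrow(3)$ is trivial. Now let $\norm{~}$ be a continuous F-norm on $A$, and suppose that $0\in\overline S$ but no sequence in $S$ converges to $0$. Let
\[
X=\{x\}\cup\{(n,s)\in\NN\times S\st\norm{ns}<1/n\}\;.
\]
The points $(n,s)$ are isolated, and the sets $\{x\}\cup\{(n,s)\in X\st n\ge N\}$ form a base at $x$. This space is metrizable. Fix $a\ne0$, and put $\kappa(x)=\{0\}$ and $\kappa(n,s)=\linspan{a+ns}$. Then $(a,x)\in\overline{Z_\kappa}\setminus Z_\kappa$.

Any sequence in $X\setminus\{x\}$ converging to $x$ has a subsequence $(n_j,s_j)$ such that all $s_j$ lie outside a fixed neighborhood of $0$. Let $\kappa'$ equal $\kappa$ on this subsequence and $\{0\}$ elsewhere. It is lower continuous, and we claim that $Z_{\kappa'}$ is closed. Otherwise there is a net $\lambda_i(a+n_{j(i)}s_{j(i)})\to b\ne0$ with $j(i)\to\infty$, and we may assume $\lambda_i\to\lambda\in\CC\cup\{\infty\}$. If $\lambda\ne0$ then $n_{j(i)}s_{j(i)}$ converges, so $s_{j(i)}\to0$, which is false. If $\lambda=0$ then $\norm b\le\limsup_i\norm{n_{j(i)}s_{j(i)}}=0$, which is also false.

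For a topology that is classifying over $X$, the map $\kappa'$ is therefore continuous, so $\kappa(n_j,s_j)\to\kappa(x)$. As the original sequence was arbitrary, $\kappa$ is continuous. This contradicts the fact that $Z_\kappa$ is not closed, so (3) fails.
\end{proof}

\begin{example}\label{exotic}
There is a locally convex space that satisfies (2) but not (1). Let $R\subset\omega_1$ be a stationary set of limit ordinals with stationary complement. Let $A$ consist of the functions $c:\omega_1\to\CC$ that are eventually constant, with final value $\ell(c)$, and that for each $\alpha\in R$ are constant on some interval $(\beta,\alpha]$ with $\beta<\alpha$. Give $A$ the topology of pointwise convergence. For $\alpha\notin R$ the indicator $\chi_\alpha$ of $[\alpha,\omega_1)$ lies in $A$. These vectors accumulate at $0$, but no sequence of them converges to $0$, so (1) fails. We prove (2) in three steps.

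\emph{Step 1. If $\ell$ is continuous on $Q\in\Max A$, there is a club $C$ such that $c(\alpha)=\ell(c)$ for all $c\in Q$ and $\alpha\in C\cap R$.}
On $Q$ the functional $\ell$ agrees with a finite linear combination $g$ of evaluations. Suppose that for stationarily many $\alpha\in R$ there is $c_\alpha\in Q$ with $c_\alpha(\alpha)=\ell(c_\alpha)+1$. By Fodor's lemma there is $\beta$, larger than the ordinals occurring in $g$, such that $c_\alpha$ is constant on $(\beta,\alpha]$ for uncountably many $\alpha>\beta$. The restrictions of these $c_\alpha$ to $[0,\beta+1]$ lie in a second countable space. So for one of them, say $c_{\alpha_0}$, each neighborhood of its restriction contains the restriction of $c_\alpha$ for uncountably many $\alpha$.

Let $c$ equal $c_{\alpha_0}$ on $[0,\beta+1]$ and be constant from $\beta+1$ on. Then $c\in A$ lies in the closure of the $c_\alpha$, so $c\in Q$. But
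\[
\ell(c)=c_{\alpha_0}(\alpha_0)=g(c_{\alpha_0})+1=g(c)+1=\ell(c)+1\;,
\]
a contradiction.

Now let $\kappa$ be Fell-continuous and suppose $(a,x)\in\overline{Z_\kappa}\setminus Z_\kappa$. Let $(W_n)$ be a decreasing base at $x$, and put $P=\kappa(x)$.

\emph{Step 2. $\chi_\alpha\in P$ for unboundedly many $\alpha$.}
For each $n$ and each finite $F\subset\omega_1$, choose $y_{n,F}\in W_n$ and $b_{n,F}\in\kappa(y_{n,F})$ with $|b_{n,F}-a|<1/n$ on $F$. For a club of $\alpha$, the functions $a$ and $b_{n,F}$, for all $n$ and all $F\subset\alpha$, are constant on $[\alpha,\omega_1)$. Take such an $\alpha\notin R$ and finite sets $F_n$ increasing to $\alpha$. Put $b_n=b_{n,F_n}$ and $t_n=\ell(b_n)-\ell(a)$. Then $b_n-a-t_n\chi_\alpha\to0$.

Along a subsequence, either $t_n\to t\in\CC$ and $b_n\to a+t\chi_\alpha$, or $|t_n|\to\infty$ and $b_n/t_n\to\chi_\alpha$. By Lemma~\ref{tails} the limit lies in $P$. The first case is impossible for large $\alpha$, because $P$ is closed and $a\notin P$.

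\emph{Step 3.}
Suppose that $\ell$ is continuous on $\kappa(y_n)$ for some sequence $y_n\to x$. Intersect the clubs given by Step 1. For $\alpha,\alpha'$ in this intersection and in $R$, the functional $c\mapsto c(\alpha)-c(\alpha')$ vanishes on every $\kappa(y_n)$, and hence on $P$ by lower continuity. By Step 2 we can arrange $\alpha<\gamma<\alpha'$ with $\chi_\gamma\in P$, which is absurd.

So we may assume that $\ell$ is discontinuous on $\kappa(y)$ for all $y\in W_1$. Then, for every finite $F$, the space $\kappa(y)$ contains a vector that vanishes on $F$ and has final value $1$. We can therefore choose the $b_{n,F}$ with $\ell(b_{n,F})=\ell(a)$. The argument of Step 2 now has $t_n=0$ and gives $a\in P$, a contradiction.
\end{example}

\section{Finite rank and local triviality}

Let $\Max_nA$ be the set of closed subspaces of codimension $n\ge1$. If $V$ is a complement of $\kappa(y)\in\Max_nA$, we write $p_y:A\to V$ for the projection with kernel $\kappa(y)$.

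\paragraph{Local triviality.}

The next result is a small extension of \cite[Theorem 6.8]{RS}, where $A$ is assumed locally convex and $\kappa$ Fell-continuous.

\begin{theorem}\label{loctriv}
For arbitrary $A$ and $X$, a quotient vector bundle with kernel map $\kappa:X\to\Max_nA$ is locally trivial if and only if its zero section is closed.
\end{theorem}

\begin{proof}
Necessity is \cite[Lemma 2.2]{RS}. Suppose that $Z_\kappa$ is closed and fix $x$. Let $V$ be a complement of $\kappa(x)$, with a norm $|~|$ and unit sphere $K$. By compactness, $(K+U)\times W$ misses $Z_\kappa$ for some balanced neighborhood $U$ of $0$ and some open $W\ni x$. So $p_y$ is defined for all $y\in W$. Moreover $|p_y|<1$ on $U$: if $u\in U$ and $c=|p_y(u)|\ge1$, then $(p_y(u)-u)/c$ would lie in $\kappa(y)\cap(K+U)$.

Let $(a_0,y_0)\in A\times W$, and put $b=a_0-p_{y_0}(a_0)\in\kappa(y_0)$. Then
\[
p_y(a)-p_{y_0}(a_0)=p_y(a-a_0)+p_y(b)\;.
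\]
By lower continuity, $b\in\kappa(y)+\varepsilon U$ for $y$ near $y_0$. Hence $(a,y)\mapsto p_y(a)$ is continuous on $A\times W$. Since $q$ is open, it induces a continuous inverse of the restriction $q:V\times W\to\pi^{-1}(W)$.
\end{proof}

\paragraph{Bases over which Fell-continuity suffices.}

Say that $X$ has the \emph{cover property} if, whenever $\cU_j$ are families of open sets such that $(\bigcup\cU_j)_j$ is not locally finite, there are finite subfamilies $\mathcal V_j\subset\cU_j$ such that $(\bigcup\mathcal V_j)_j$ is not locally finite. This is the special case of the complete sieve property in which the sieves come from families of open sets. For Tychonoff $k$-spaces it is equivalent to the conditions of Theorem~\ref{kspaces}, since the proof of that theorem uses only such sieves.

\begin{theorem}\label{finiterank}
For a Tychonoff space $X$ and $n\ge1$ the following conditions are equivalent:
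\begin{enumerate}
\item For every metrizable $A$, all Fell-continuous maps $X\to\Max_nA$ define locally trivial bundles;
\item The same holds for every Banach space $A$;
\item $X$ has the cover property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{loctriv} we may replace local triviality by closedness of $Z_\kappa$. The implication $(1)\Rightarrow(2)$ is trivial.

Assume (3). Let $\kappa$ be Fell-continuous and suppose $(a,x)\in\overline{Z_\kappa}\setminus Z_\kappa$. Choose a complement $V\ni a$ of $\kappa(x)$ and a norm on $V$ with $|a|=2$. Let $D$ be its closed unit ball and $K$ its unit sphere. Choose an open $W\ni x$ with $\overline W\cap\kappa^-(K)=\emptyset$. For each $u\in A$ the set
\[
U_u=\{y\in W\st|p_y(u)|>1\}=W\setminus\kappa^-(u+D)
\]
is open. Let $(G_j)$ be a decreasing base of balanced neighborhoods of $0$, and put $\cU_j=\{U_u\st u\in G_j\}$. If $y\in W$ and $a+u\in\kappa(y)$, then $y\in U_u$. So $x\in\overline{\bigcup\cU_j}$ for all $j$.

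Now let $S_j\subset G_j$ be finite sets and $z\in\overline W$. For large $J$ the compact set
\[
K'=K-\Bigl(\{0\}\cup\bigcup_{j\ge J}[0,1]S_j\Bigr)
\]
misses $\kappa(z)$. If $j\ge J$, $u\in S_j$ and $y\in U_u$, then $(p_y(u)-u)/|p_y(u)|\in\kappa(y)\cap K'$. So the neighborhood $X\setminus\kappa^-(K')$ of $z$ misses all these sets $U_u$. Thus every choice of finite subfamilies is locally finite, contradicting (3). This proves (1).

Finally suppose that (3) fails for families $\cU_j$, with $(\bigcup\cU_j)_j$ not locally finite at $x$. Each point lies in only finitely many of the sets $\bigcup\cU_j$. Let $\Gamma_j$ be the set of continuous $h:X\to[0,1]$ with $\coz h$ inside a member of $\cU_j$, and let $\Gamma$ be the disjoint union of the $\Gamma_j$. For each $y$ we have a bounded functional on $\ell^1(\Gamma)$,
\[
f_y(u)=\sum_j\ j\sum_{h\in\Gamma_j}h(y)u_h\;.
\]
Given a compact $K\subset\ell^1(\Gamma)$ and $\varepsilon>0$, choose finite sets $S_j\subset\Gamma_j$ with $\sum_{h\in\Gamma_j\setminus S_j}|u_h|\le\varepsilon2^{-j}/j$ for all $u\in K$. Restricting the sum to these sets changes $f_y(u)$ by at most $\varepsilon$, and the restricted sum is locally finite in $y$. Hence $(u,y)\mapsto f_y(u)$ is continuous on $K\times X$.

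Fix $v\ne0$ in $\CC^n$, and let $\kappa(y)\subset\CC^n\oplus\ell^1(\Gamma)$ be the graph of $u\mapsto f_y(u)v$. It has codimension $n$, and $\kappa$ is Fell-continuous by the continuity just proved. If $y\in\bigcup\cU_j$, some $h\in\Gamma_j$ has $h(y)=1$, and $(v,\delta_h/j)\in\kappa(y)$, where $\delta_h$ is the basis vector. So $((v,0),x)\in\overline{Z_\kappa}\setminus Z_\kappa$, and (2) fails.
\end{proof}

\section{Classifying spaces}

By Theorem~\ref{allbases}, a classifying space for all bases cannot in general have $\Max A$ as its set of points. One does exist if each point also records some open sets that nearby kernels avoid. This is a version of the familiar representation of a convergence structure by a space of filters.

Let $\Max^\sharp A$ be the set of pairs $(P,\cU)$, where $P\in\Max A$ and $\cU$ is a set of open subsets of $A$ with union $A\setminus P$. Its topology is generated by the sets
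\[
\{(P,\cU)\st P\cap G\ne\emptyset\}\qquad\text{and}\qquad[G]=\{(P,\cU)\st G\in\cU\}\;,
\]
with $G\subset A$ open. Let $\rho(P,\cU)=P$. This map is lower continuous. It is K-continuous because the open sets $G\times[G]$ cover the complement of $Z_\rho$ and miss $Z_\rho$. Call a homotopy in $\Max^\sharp A$ \emph{vertical} if its composite with $\rho$ is stationary.

\begin{theorem}\label{universal}
Let $A$ and $X$ be arbitrary. The assignment $g\mapsto\rho\circ g$ is a bijection from the vertical homotopy classes of continuous maps $X\to\Max^\sharp A$ to the K-continuous maps $X\to\Max A$.

Thus the bundles with closed zero section are exactly the pullbacks of the bundle with kernel map $\rho$. The locally trivial bundles of rank $n$ with Hausdorff fibers are exactly the pullbacks of its restriction to $\rho^{-1}(\Max_nA)$.
\end{theorem}

\begin{proof}
If $g$ is continuous then $\rho\circ g$ is K-continuous. Conversely, for a K-continuous $\kappa$ put
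\[
\kappa^\sharp(x)=\bigl(\kappa(x),\ \{G\text{ open}\st x\notin\overline{\kappa^-(G)}\}\bigr)\;.
\]
This belongs to $\Max^\sharp A$ because $Z_\kappa$ is closed. The map $\kappa^\sharp$ is continuous, since the preimage of $[G]$ is $O^\sharp=X\setminus\overline{\kappa^-(G)}$.

Let $g$ be any continuous map with $\rho\circ g=\kappa$. The open set $O=g^{-1}([G])$ misses $\kappa^-(G)$, so $O\subset O^\sharp$. Define $H(x,0)=g(x)$ and $H(x,t)=\kappa^\sharp(x)$ for $0<t\le1$. Then
\[
H^{-1}([G])=(O\times[0,1])\cup(O^\sharp\times(0,1])
\]
is open, so $H$ is a vertical homotopy from $g$ to $\kappa^\sharp$. The last assertion follows from Theorem~\ref{loctriv}.
\end{proof}

\appendix

\section{Appendix}

The first case in the next proof follows the construction of a copy of $\CC^\NN$ from short lines in \cite{BPR}. The second is a variant of Riesz's lemma.

\begin{lemma}\label{escape}
If $A$ is infinite dimensional and submetrizable, every nonempty open set $G\subset A\setminus\{0\}$ contains an escaping path.
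\end{lemma}

\begin{proof}
Choose $a\in G$, a continuous F-norm, and $r>0$ such that $\{b\st\norm{b-a}\le r\}\subset G$. We construct a path $\gamma$ in this ball whose restriction to each bounded interval is a continuous path in a finite dimensional subspace. It suffices to show that no sequence $\lambda_i\gamma(t_i)$ with $t_i\to\infty$ converges in F-norm to a vector $b\ne0$.

\emph{Case 1: every ball around $0$ contains a line.} Put $e_0=a$. Choose recursively numbers $\delta_j>0$ and vectors $e_j\ne0$, for $j\ge1$, such that:
\begin{itemize}
\item $\delta_1\le r/2$ and $\delta_{j+1}\le\delta_j/2$;
\item $\norm{\sum_{k<j}c_ke_k}\le3\delta_j$ implies $|c_k|\le1$ for all $k<j$;
\item $\norm{\lambda e_j}\le\delta_j$ for all $\lambda\in\CC$.
\end{itemize}
The last two conditions keep the $e_j$ linearly independent, so the recursion can continue. Any combination of the $e_k$ with $k\ge j$ has F-norm at most $2\delta_j$. Hence a finite combination of F-norm at most $\delta_j$ has $|c_k|\le1$ for $k<j$. So the coefficient functionals are F-norm continuous on the span of the $e_j$.

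Put $\gamma(t)=\sum_jc_j(t)e_j$, where $c_0=1$ and $c_j(t)=\max(t-j,0)^j$ for $j\ge1$. This path stays in the ball. If $\lambda_i\gamma(t_i)\to b$, the sequence is Cauchy, so $\lambda_ic_j(t_i)$ converges for each $j$. Since $c_j(t)/c_{j+1}(t)\to0$, all these limits are $0$. Therefore $\norm b\le2\delta_j$ for all $j$, and $b=0$.

\emph{Case 2: some ball around $0$ contains no line.} Shrinking $r$, we may assume this for the closed ball of radius $r$. Put $\varepsilon=r/5$. Being closed and balanced, that ball meets each finite dimensional subspace in a bounded set. So if $V$ is finite dimensional and $w\notin V$, the continuous nondecreasing function $s\mapsto d(sw,V)$ on $[0,\infty)$ starts at $0$ and is eventually at least $r$.

Put $V_0=\{0\}$, choose $v_1$ with $\norm{v_1}=\varepsilon$, and let $V_1=\linspan{v_1}$. Suppose that $v_k\in V_k$ satisfies $\norm{v_k}<2\varepsilon$ and $d(v_k,V_{k-1})=\varepsilon$. Choose $w\notin V_k$ and $0<s<s'$ with $d(sw,V_k)=\varepsilon/4$ and $d(s'w,V_k)=\varepsilon$. Put $V_{k+1}=V_k\oplus\linspan w$, and choose
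\[
w_k\in sw+V_k\ \text{ with }\norm{w_k}<\varepsilon/2\;,\qquad v_{k+1}\in s'w+V_k\ \text{ with }\norm{v_{k+1}}<2\varepsilon\;.
\]
On $[k-1,k]$ let $u(t)$ run along the segment from $v_k$ to $v_k+w_k$, and then along the segment to $v_{k+1}$. This piece lies in $V_{k+1}$ and has F-norm less than $r$.

The first segment has distance at least $\varepsilon/2$ from $V_{k-1}$. The second has distance at least $\varepsilon/4$ from $V_k$, since modulo $V_k$ it runs from $sw$ to $s'w$. Hence pieces whose indices differ by at least $2$ are at distance at least $\varepsilon/4$, and $u(t_i)$ cannot converge when $t_i\to\infty$.

Put $\gamma=a+u$, and suppose that $\lambda_i\gamma(t_i)\to b$ with $\lambda_i\to\lambda\in\CC\cup\{\infty\}$. If $\lambda\ne0$ then $u(t_i)$ converges, which is impossible. If $\lambda=0$ then $\lambda_iu(t_i)\to b$, so $\norm{\mu b}\le r$ for all $\mu\in\CC$. Thus $b=0$.
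\end{proof}

\begin{lemma}\label{disjoint}
Let $X$ be a Tychonoff space of countable tightness. Let $F_1\supset F_2\supset\cdots$ be open sets with empty intersection, and let $x\in\bigcap_n\overline{F_n}$. Then there are pairwise disjoint cozero sets $O_m\subset F_m$ such that $(O_m)$ is not locally finite at $x$.
\end{lemma}

\begin{proof}
A countable subset of an open set lies in a cozero subset of it. So it suffices to find disjoint \emph{open} sets $G_m\subset F_m$ with $(G_m)$ not locally finite at $x$. Indeed, we can then choose countable sets $D_n\subset\bigcup_{m\ge n}G_m$ with $x\in\overline{D_n}$, and cozero sets $O_m$ with $G_m\cap\bigcup_nD_n\subset O_m\subset G_m$.

The sets $F_m\setminus\overline{F_{m+1}}$ are disjoint, so we are done unless they are locally finite at $x$. In that case there are an open $W\ni x$ and an $N$ such that $x\notin F_N$ and $W\cap F_m\subset\overline{F_{m+1}}$ for all $m\ge N$. Then $W\cap F_m$ is dense in $W\cap F_N$ for all $m\ge N$.

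By countable tightness there is a continuous $h:X\to[0,1]$ with $\coz h\subset W\cap F_N$ and $x\in\overline{\coz h}$. Since $h(x)=0$, the sets
\[
H_m=\{y\st1/(m+2)<h(y)<1/m\}
\]
are not locally finite at $x$. The same is true of the terms of one parity, and those are pairwise disjoint. Put $G_m=H_m\cap F_m$ for $m\ge N$ of that parity, and $G_m=\emptyset$ otherwise. In the first case $G_m$ is dense in $H_m$, so $(G_m)$ is not locally finite at $x$.
\end{proof}

\end{document}
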